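\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\real}{Re}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{^{\rm t}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

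\title[Local and global operator monotonicity]{Locally operator monotone functions of three variables need not be operator monotone}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A function of $d$ real variables is {\it operator monotone} if it preserves the order between tuples of commuting hermitian matrices, and {\it locally operator monotone} if it does so to first order along curves of such tuples. Agler, McCarthy and Young proved that the two notions agree for rational functions on a rectangle in $\R^2$, and asked whether they agree on convex sets in general. We answer this question in the negative for every $d\ge3$, by means of a rational function on the positive orthant. The proof rests on a certificate: a positive rational function on the orthant is operator monotone exactly when its reciprocal is realized by a linear matrix pencil with positive semidefinite coefficients. The certificate comes with a bound on the size of the matrices that have to be tested.
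\end{abstract}

\maketitle

\section{Introduction}

A real function $g$ on an interval is {\it operator monotone} if $S\preceq T$ implies $g(S)\preceq g(T)$ for hermitian matrices with spectra in that interval. L\"owner \cite{Low} identified these functions with the ones that continue analytically to maps from the upper half-plane into its closure. The first step in this theory is to differentiate along the segment from $S$ to $T$, which turns monotonicity into an infinitesimal condition. In several variables that step is not available. A function on an open set $E\subseteq\R^d$ can be evaluated only at commuting tuples, and the segment between two commuting tuples usually consists of noncommuting ones. One therefore has to distinguish {\it operator monotone} functions, which preserve the order between any two commuting tuples, from {\it locally operator monotone} functions, which preserve it to first order along curves of commuting tuples.

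The local notion is well understood. Agler, McCarthy and Young \cite{AMY} characterized locally operator monotone $C^1$ functions by decompositions
\begin{equation}\label{e:low}
g(z)-g(w)=\sum_{j=1}^d (z_j-w_j)K_j(z,w)
\end{equation}
with positive semidefinite kernels $K_j$, and Pascoe \cite{Pas} removed the smoothness assumption. It is also proved in \cite{AMY} that a locally operator monotone rational function of two variables is operator monotone on every rectangle on which its denominator does not vanish. That paper raises the question whether local operator monotonicity on a convex set always implies operator monotonicity. Later progress came through free analysis. For functions of noncommuting variables the segment can be used again, and L\"owner's theorem holds \cite{PTD}. P\'alfia \cite{Pal} showed that positive operator monotone functions on the orthant extend to monotone functions of noncommuting variables, given by Schur complements of operator pencils. To our knowledge the question itself has remained open, even for rational functions on a box in $\R^3$.

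We answer it by adapting the method of Vol\v{c}i\v{c} \cite{Vol}. He proved that a linear matrix pencil is invertible on all matrix tuples with positive definite imaginary parts precisely when it is built from {\it purely stable} pencils, in which the variables have positive semidefinite coefficients. His proof uses convex separation in a finite-dimensional truncation of the problem, so it produces either semidefinite coefficients or a violating tuple of bounded size. We establish an alternative of the same kind for operator monotonicity. Both versions of monotonicity then lead to purely stable pencils, and the global version also controls the sign of the constant coefficient. This additional condition forces a certain polynomial to be a sum of squares. In three variables we can arrange that it is not.

\subsection*{Main results}

Let $\Omega=(0,\infty)^d$. A real rational function is {\it regular} on $\Omega$ if it can be written as $p/q$ for real polynomials $p,q$ such that $q$ has no zeros in $\Omega$.

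\begin{thmA}\label{t:a}
For every $d\ge3$ there is a rational function that is regular and locally operator monotone on $\Omega$, but not operator monotone on $\Omega$.
\end{thmA}

The function can be written down. Set $x=z_1$, $y=z_2$, $t=2z_1+2z_2+z_3$ and
\begin{align}
h&=t\,(t^2-x^2-y^2)(t^2-3x^2-3y^2), \label{e:h}\\
N_\ve&=x^2(x^2-t^2)^2+y^2(y^2-t^2)^2+t^2(2x^2+2y^2-3t^2)^2-\ve t^6. \label{e:N}
\end{align}
Let $h'$ be the derivative of $h(t,x,y)$ with respect to $t$. Theorem \ref{t:main} states that
\begin{equation}\label{e:g}
g=\frac{h\,(h+h')}{\lambda h'(h+h')-t^2N_\ve}
\end{equation}
has the required properties when $\ve>0$ is small and $\lambda$ is large. In view of the two-variable theorem of \cite{AMY}, three is the least number of variables for which Theorem \ref{t:a} can hold.

The failure of monotonicity is detected by the next result.

\begin{thmA}\label{t:b}
Let $p,q$ be real polynomials of degree at most $n$, where $n\ge1$, such that $q$ has no zeros in $\Omega$ and $g=p/q$ is positive on $\Omega$. Then $g$ is operator monotone on $\Omega$ if and only if
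$$g^{-1}=c\tp(A_0+A_1z_1+\cdots+A_dz_d)^{-1}c$$
for a real vector $c$ and real positive semidefinite matrices $A_0,\dots,A_d$ with an invertible sum. Moreover, it suffices to test monotonicity on matrices of size $2(n+1)^d$.
\end{thmA}

Theorem \ref{t:b} is part of Theorem \ref{t:cert}, which also reduces operator monotonicity to a single semidefinite program. It is a finite-dimensional and effective counterpart of P\'alfia's theorem, and its proof does not depend on \cite{Pal}. After homogenization, such formulas are the long resolvent representations of Bessmertny\u{\i} \cite{Bes}. Their description by kernels is due to Kalyuzhny\u{\i}-Verbovetzki\u{\i} \cite{KV}, and the rational case is treated in \cite{BKV}. The use of Wronskians that are not sums of squares to rule out definite pencils goes back to Kummer, Plaumann and Vinzant \cite{KPV}.

Our last result explains Theorem \ref{t:a} in terms of realizations.

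\begin{thmA}\label{t:c}
There is a rational function of three variables that is regular on $\Omega$ and equals $c^*L^{-1}c$ for a hermitian purely stable pencil $L$, and such that the pencil in every realization of this kind is singular at some point of $\Omega$.
\end{thmA}

This is proved in Section \ref{sec4}, along with consequences for boxes and for increasing paths of commuting matrices.

\section{Operator monotone rational functions}

The goal of this section is Theorem \ref{t:b} and the resulting sum of squares condition. We first check that the pencils in question give monotone functions, and then construct such a pencil from monotonicity at one matrix size.

\subsection{Notation}

We write $\one=(1,\dots,1)\in\Omega$ and $\partial_j=\partial/\partial z_j$. For a real square matrix $M$ let $\real M=\frac12(M+M\tp)$.

\subsubsection{Commuting tuples}

Let $E\subseteq\R^d$ be open. By $E_m$ we denote the set of $d$-tuples of commuting hermitian $m\times m$ matrices whose joint eigenvalues lie in $E$. Thus $\Omega_m$ consists of the commuting tuples of positive definite matrices. For $g\colon E\to\R$ and $S\in E_m$, the matrix $g(S)$ is defined by joint diagonalization. If $g=p/q$ and $q$ has no zeros in $E$, then $g(S)=p(S)q(S)^{-1}$. For tuples, $S\preceq T$ means $S_j\preceq T_j$ for all $j$. No commutation between $S$ and $T$ is assumed.

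\begin{defn}\label{d:mon}
A function $g\colon E\to\R$ is {\bf $m$-monotone} if $g(S)\preceq g(T)$ for all $S,T\in E_m$ with $S\preceq T$. It is {\bf locally $m$-monotone} if for every $C^1$ curve $S(s)$ in $E_m$ with $S'(0)\succeq0$, the derivative of $g(S(s))$ at $s=0$ exists and is positive semidefinite. It is {\bf (locally) operator monotone} if it is (locally) $m$-monotone for all $m\in\N$.
\end{defn}

In \cite{AMY} the local condition is imposed only when $S(0)$ has distinct joint eigenvalues; our example satisfies it for all curves. By adding scalar direct summands one sees that an $m$-monotone function is $m'$-monotone for all $m'\le m$.

\subsubsection{Pencils}

A {\bf hermitian pencil} is an expression $L=A_0+\sum_{j>0}A_jz_j$ with hermitian matrices $A_0,\dots,A_d$ of equal size. It can be evaluated at any tuple $X$ of square matrices, commuting or not, by $L(X)=A_0\otimes I+\sum_{j>0}A_j\otimes X_j$.

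\subsection{Purely stable and positive pencils}

The first notion below is the hermitian case of the one introduced in \cite{Vol}.

\begin{defn}
A hermitian pencil $L=A_0+\sum_{j>0}A_jz_j$ is {\bf purely stable} if $A_j\succeq0$ for $j>0$ and $\bigcap_{j\ge0}\ker A_j=\{0\}$. It is {\bf positive} if in addition $A_0\succeq0$.
\end{defn}

A positive pencil is positive definite at every point of $\Omega$, so the next proposition applies to it.

\begin{prop}\label{p:good}
Let $L$ be a hermitian purely stable pencil that is invertible at every point of $\Omega$. If $g$ is positive on $\Omega$ and $g^{-1}=c^*L^{-1}c$ for some vector $c$, then $g$ is operator monotone on $\Omega$.
\end{prop}

\begin{proof}
Let $S\preceq T$ in $\Omega_m$ and $X(s)=(1-s)S+sT$ for $0\le s\le1$. Choose $\de,\mu>0$ with $\de I\preceq S_j$ and $T_j\preceq\mu I$ for all $j$. Then
$$L(\de\one)\otimes I\preceq L(X(s))\preceq L(\mu\one)\otimes I.$$
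The outer two matrices are invertible, and they have the same number of negative eigenvalues because $\Omega$ is connected. By monotonicity of eigenvalues, $L(X(s))$ is invertible. Hence
$$\frac{d}{ds}L(X(s))^{-1}=-L(X(s))^{-1}\Big(\sum_{j>0}A_j\otimes(T_j-S_j)\Big)L(X(s))^{-1}\preceq0,$$
so $L(T)^{-1}\preceq L(S)^{-1}$. Multiplying by $c^*\otimes I$ on the left and by $c\otimes I$ on the right gives $0\prec g(T)^{-1}\preceq g(S)^{-1}$. Therefore $g(S)\preceq g(T)$.
\end{proof}

Realizations will be obtained from the following observation.

\begin{lem}\label{l:real}
Let $L=A_0+\sum_{j>0}A_jz_j$ have real symmetric coefficients, with $A_j\succeq0$ for $j>0$. Suppose that
$$Lv=gc,\qquad c\tp v=1$$
for a nonzero rational function $g$, a vector of rational functions $v$ and a real vector $c$. Then $g^{-1}=\tilde c\tp\tilde L^{-1}\tilde c$ for a real vector $\tilde c$ and a real purely stable pencil $\tilde L$, which is positive if $A_0\succeq0$.
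\end{lem}

\begin{proof}
Let $\cK=\bigcap_{j\ge0}\ker A_j$. The equation $Lv=gc$ gives $c\in\cK^\perp$. Both equations thus persist after restricting $L$ to $\cK^\perp$ and projecting $v$ onto $\cK^\perp$, so we can assume that $L$ is purely stable. If $L(i\one)\xi=0$, then the imaginary part of $\xi^*L(i\one)\xi=0$ yields $A_j\xi=0$ for $j>0$. Hence $A_0\xi=0$ and $\xi=0$. Therefore $\det L$ is a nonzero polynomial, and $1=c\tp v=g\,c\tp L^{-1}c$.
\end{proof}

\subsection{Main theorem}

The following lemma is the only place where we compare tuples that are far apart. Its proof is Hansen's dilation argument \cite{Han}, which respects commutativity.

\begin{lem}\label{l:hansen}
Let $g$ be positive and $2m$-monotone on $\Omega$. Let $X,T\in\Omega_m$, and let $C$ be an $m\times m$ matrix with $\|C\|\le1$. If $C^*X_jC\prec T_j$ for all $j$, then $C^*g(X)C\preceq g(T)$.
\end{lem}

\begin{proof}
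The matrix
$$U=\begin{pmatrix}C&(I-CC^*)^{1/2}\\(I-C^*C)^{1/2}&-C^*\end{pmatrix}$$
is unitary. For $\de>0$ let $S_j=U^*(X_j\oplus\de I)U$, so that $S\in\Omega_{2m}$. The upper left block of $S_j$ is $C^*X_jC+\de(I-C^*C)$. Fix $\de$ so small that this block is strictly below $T_j$ for all $j$. By taking Schur complements we then have $S_j\preceq T_j\oplus\mu I$ for all $j$ if $\mu$ is large. Thus $g(S)\preceq g(T)\oplus g(\mu\one)I$. The upper left block of this inequality reads
$$C^*g(X)C+g(\de\one)(I-C^*C)\preceq g(T),$$
and the second summand is positive semidefinite.
\end{proof}

For the rest of this subsection let $p,q,n$ and $g=p/q$ be as in Theorem \ref{t:b}. Fix a basis $e^1,\dots,e^d$ of $\R^d$ consisting of points of $\Omega$, and introduce coordinates $s_1,\dots,s_d$ by $z=\sum_is_ie^i$. Let
$$\Gamma=\Big\{\sum_is_ie^i\colon s_1,\dots,s_d\in\{1,\dots,n+1\}\Big\}\subset\Omega.$$
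We consider the following system for real symmetric matrices $A_0,\dots,A_d$ with rows and columns indexed by $\Gamma$:
\begin{equation}\label{e:sdp}
\begin{aligned}
A_j&\succeq0 &&\text{for } j\ge0,\\
A_0(a,b)+\sum_{j>0}a_jA_j(a,b)&=p(a)q(b) &&\text{for } a,b\in\Gamma,\\
A_j(a,a)&=(q\,\partial_jp-p\,\partial_jq)(a)\quad &&\text{for } a\in\Gamma,\ j>0.
\end{aligned}
\end{equation}
Let $c=(q(a))_{a\in\Gamma}$, viewed as a column.

\begin{lem}\label{l:sep}
If $g$ is $2(n+1)^d$-monotone on $\Omega$, then \eqref{e:sdp} has a solution.
\end{lem}

\begin{proof}
Let $X_j$ be the diagonal matrix with entries $a_j$, $a\in\Gamma$. For a real matrix $M$ and a tuple $D=(D_1,\dots,D_d)$ of real diagonal matrices, all indexed by $\Gamma$, define
\begin{align*}
\Lambda(M,D)&=\big(\real M,\ \real(X_1M)+D_1,\ \dots,\ \real(X_dM)+D_d\big),\\
\Psi(M,D)&=\real\big(g(X)M\big)+\sum_{j>0}(\partial_jg)(X)D_j.
\end{align*}
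Suppose that all components of $\Lambda(M,D)$ are positive definite. Put $C=I-sM$ and $T=X+2sD$. Then
\begin{align*}
I-C\tp C&=2s\real M+O(s^2),\\
T_j-C\tp X_jC&=2s\big(\real(X_jM)+D_j\big)+O(s^2),\\
g(T)-C\tp g(X)C&=2s\,\Psi(M,D)+O(s^2).
\end{align*}
The tuple $T$ is diagonal, so by the first two lines Lemma \ref{l:hansen} applies for all small $s>0$. The third line then gives $\Psi(M,D)\succeq0$.

The components of $\Lambda(I,0)$ are positive definite. By adding small multiples of $(I,0)$ we see that the linear functional $\varphi(M,D)=c\tp\Psi(M,D)c$ is nonnegative whenever the components of $\Lambda(M,D)$ are positive semidefinite. In particular $\varphi$ vanishes on $\ker\Lambda$, and so defines a positive functional on the range of $\Lambda$. This range contains an interior point of the cone of positive semidefinite $(d+1)$-tuples. By the M. Riesz extension theorem, the functional extends to one that is nonnegative on the whole cone. Hence there are real matrices $A_0,\dots,A_d\succeq0$ such that
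$$\varphi(M,D)=\tr(A_0M)+\sum_{j>0}\tr\big(A_j(X_jM+D_j)\big)$$
for all $M,D$. Taking $D=0$ and the $(a,b)$ matrix unit for $M$ gives the second line of \eqref{e:sdp}. Taking the $(a,a)$ matrix unit for $D_j$, and zero for the other arguments, gives $A_j(a,a)=q(a)^2\partial_jg(a)$, which is the third line.
\end{proof}

Next we show that a solution on the grid determines an identity on all of $\R^d$. Let $\cP$ be the space of real polynomials of degree at most $n$ in each of $s_1,\dots,s_d$. Restriction to $\Gamma$ is an isomorphism $\cP\to\R^\Gamma$. Let $\ell=(\ell_a)_{a\in\Gamma}$ be the column formed by the Lagrange basis of $\cP$. Since $q\in\cP$, we have $c\tp\ell=q$.

\begin{lem}\label{l:grid}
If $A_0,\dots,A_d$ solve \eqref{e:sdp} and $L=A_0+\sum_{j>0}A_jz_j$, then $L\ell=pc$.
\end{lem}

\begin{proof}
Fix $i$, write $e=e^i$, and let $a,a+e,\dots,a+ne$ be a line of the grid $\Gamma$. The polynomial
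$$B(s,s')=\frac{p(a+se)q(a+s'e)-p(a+s'e)q(a+se)}{s-s'}$$
has degree at most $n-1$ in each variable. For $k,k'\in\{0,\dots,n\}$ we have
$$\sum_{j>0}e_jA_j(a+ke,a+k'e)=B(k,k').$$
Indeed, for $k\ne k'$ this follows from the second line of \eqref{e:sdp} and the symmetry of the $A_j$, and for $k=k'$ from the third line.

Let $\xi\in\R^\Gamma$ have the entry $(-1)^k\binom nk$ at $a+ke$ and zeros off the line. Differences of order $n$ annihilate polynomials of degree less than $n$, so $\sum_{j>0}e_j\,\xi\tp A_j\xi=0$. Since $e_j>0$ and $A_j\succeq0$, it follows that $A_j\xi=0$ for all $j>0$.

The entries of $A_j\ell$ are the elements of $\cP$ that interpolate the rows of $A_j$. For $j>0$ we have shown that their differences of order $n$ vanish along every line of the grid. Thus in each of them the coefficient of $s_i^n$, which is a polynomial of degree at most $n$ in each remaining variable, vanishes on $\{1,\dots,n+1\}^{d-1}$ and is therefore zero. So the entries of $A_j\ell$ have degree at most $n-1$ in every $s_i$, and the entries of $z_jA_j\ell$ lie in $\cP$.

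Consequently both $L\ell$ and $pc$ have entries in $\cP$. They agree on $\Gamma$ by the second line of \eqref{e:sdp}, so they are equal.
\end{proof}

\begin{thm}\label{t:cert}
Let $p,q$ be real polynomials of degree at most $n$, where $n\ge1$, such that $q$ has no zeros in $\Omega$ and $g=p/q$ is positive on $\Omega$. The following are equivalent:
\begin{enumerate}
\item $g$ is operator monotone on $\Omega$;
\item $g$ is $2(n+1)^d$-monotone on $\Omega$;
\item the system \eqref{e:sdp} has a solution;
\item $g^{-1}=\tilde c\tp\tilde L^{-1}\tilde c$ for a real vector $\tilde c$ and a real positive pencil $\tilde L$.
\end{enumerate}
If these conditions hold, then the polynomial
\begin{equation}\label{e:W}
W=q^2\Big(g-\sum_{j>0}z_j\partial_jg\Big)
\end{equation}
is a sum of squares of real polynomials.
\end{thm}

\begin{proof}
The implication $(1)\Rightarrow(2)$ holds by definition, and $(2)\Rightarrow(3)$ is Lemma \ref{l:sep}. For $(3)\Rightarrow(4)$ apply Lemma \ref{l:grid}, and then Lemma \ref{l:real} with $v=\ell/q$. Proposition \ref{p:good} gives $(4)\Rightarrow(1)$.

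Now let $L$ be as in Lemma \ref{l:grid}. Then $\ell\tp L\ell=pq$. Differentiating $L\ell=pc$ gives $A_j\ell+L\,\partial_j\ell=(\partial_jp)c$. We multiply this by $\ell\tp$ and use $\ell\tp L=pc\tp$ to obtain
$$\ell\tp A_j\ell=q\,\partial_jp-p\,\partial_jq=q^2\partial_jg.$$
Therefore $W=\ell\tp L\ell-\sum_{j>0}z_j\,\ell\tp A_j\ell=\ell\tp A_0\ell$, and $A_0\succeq0$.
\end{proof}

\begin{rem}
The equivalence of (1) and (2) does not require positivity of $g$. If $g$ satisfies (2), then for every $\de>0$ the function $g(z+\de\one)-g(\de\one)+1$ is positive on $\Omega$ and satisfies (2) with the same $n$. It is thus operator monotone. Since $\de$ is arbitrary, so is $g$.
\end{rem}

\subsubsection{An algorithm}

The system \eqref{e:sdp} is a feasibility semidefinite program with $d+1$ blocks of size $(n+1)^d$. Its data are the values of $p$, $q$ and their first derivatives on $\Gamma$. By Theorem \ref{t:cert}, this one program decides whether $g$ is operator monotone. A solution, restricted to the orthogonal complement of the common kernel of its matrices, is the pencil in Theorem \ref{t:b}.

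\section{The counterexample}

We now construct a function that has a decomposition \eqref{e:low}, but for which \eqref{e:W} is not a sum of squares. There are two ingredients: a sextic lying just outside the cone of sums of squares, and a positive pencil whose inverse has enough linearly independent entries.

\subsection{L\"owner decompositions}

We only need the elementary direction of the characterization in \cite{AMY}, and include its proof. A {\bf L\"owner decomposition} of a rational function $g$ regular on $\Omega$ is an identity
\begin{equation}\label{e:dec}
g(z)-g(w)=\sum_{j>0}(z_j-w_j)\sum_k u_{jk}(z)u_{jk}(w),\qquad z,w\in\Omega,
\end{equation}
with finitely many real rational functions $u_{jk}$ regular on $\Omega$.

\begin{lem}\label{l:local}
If $g$ has a L\"owner decomposition, then it is locally operator monotone on $\Omega$.
\end{lem}

\begin{proof}
For all $S,T\in\Omega_m$ we have
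$$g(T)-g(S)=\sum_{j,k}u_{jk}(T)(T_j-S_j)u_{jk}(S).$$
Indeed, let $\xi$ and $\eta$ be joint eigenvectors of $S$ and $T$, with joint eigenvalues $w$ and $z$. Placing the two sides between $\eta^*$ and $\xi$ gives the two sides of \eqref{e:dec} multiplied by $\eta^*\xi$.

Now take $S=S(0)$ and $T=S(s)$ on a $C^1$ curve in $\Omega_m$, divide by $s$ and let $s\to0$. The derivative of $g(S(s))$ at $0$ equals $\sum_{j,k}u_{jk}(S)S_j'(0)u_{jk}(S)$, which is positive semidefinite if $S'(0)\succeq0$.
\end{proof}

\subsection{A sextic}

For the rest of this section $d=3$, and $x=z_1$, $y=z_2$, $t=2z_1+2z_2+z_3$ are used as coordinates on $\R^3$. Consider the cubic forms
$$m_1=x(x^2-t^2),\qquad m_2=y(y^2-t^2),\qquad m_3=t(2x^2+2y^2-3t^2),\qquad m_4=t^3.$$
The sextic \eqref{e:N} is $N_\ve=m_1^2+m_2^2+m_3^2-\ve m_4^2$. Part (1) below is Hilbert's Cayley-Bacharach argument on the grid used by Robinson (see \cite{Rez}), in the form of an inequality as in Blekherman's work \cite{Ble}.

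\begin{lem}\label{l:sextic}
\mbox{}
\begin{enumerate}
\item If $\ve>0$, then $N_\ve$ is not a sum of squares of real polynomials, and neither is $(th)^2N_\ve$.
\item Every real form of degree $7$ in $t,x,y$ equals $m_1f_1+m_2f_2+m_3f_3$ for some real quartic forms $f_1,f_2,f_3$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Set $t=1$ and let $a$ run over the nine points $(x,y)\in\{-1,0,1\}^2$. Let $\omega_a$ be $1$ at the four corners, $-2$ at the four midpoints of the sides and $4$ at the origin. The functional $m\mapsto\sum_a\omega_am(a)$ is the second difference in $x$ followed by the second difference in $y$, so it vanishes on polynomials $m$ of degree at most $3$. Since $\sum_{a\ne0}|\omega_a|=12$, the Cauchy-Schwarz inequality gives
$$16\,m(0)^2=\Big(\sum_{a\ne0}\omega_am(a)\Big)^2\le12\sum_{a\ne0}|\omega_a|\,m(a)^2$$
for such $m$. Therefore $16F(0)\le12\sum_{a\ne0}|\omega_a|F(a)$ for every sum of squares $F$ of degree at most $6$.

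On the nine points $m_1=m_2=0$, while $m_3$ equals $-3$ at the origin and $\pm1$ elsewhere. For $F=N_\ve$ the inequality becomes $16(9-\ve)\le144(1-\ve)$, which is false for $\ve>0$.

By \eqref{e:h}, $th$ is a product of linear forms and of indefinite quadratic forms of rank $3$. Each such factor $\pi$ is irreducible, and its real zeros are Zariski dense among its complex zeros. If $\pi^2F=\sum_kf_k^2$, then all $f_k$ vanish at the real zeros of $\pi$. They are thus divisible by $\pi$, and $F$ is a sum of squares. Removing the factors of $th$ one at a time proves the second claim.

(2) The complex projective zeros shared by $m_1$ and $m_2$ are the nine points above, and $m_3$ vanishes at none of them. Three ternary forms without a common projective zero are a regular sequence. Hence the Hilbert series of $\R[t,x,y]/(m_1,m_2,m_3)$ is $(1-s^3)^3/(1-s)^3=(1+s+s^2)^3$, which has degree $6$.
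\end{proof}

\subsection{A tridiagonal pencil}

Let $J$ be the $5\times5$ matrix with ones on the superdiagonal and zeros elsewhere. Write $\zeta=x+iy$ and $\rho=x^2+y^2$, and let
$$P=tI+\zeta J+\bar\zeta J^*=P_1z_1+P_2z_2+P_3z_3.$$
Here $P_1=2I+J+J^*$, $P_2=2I+i(J-J^*)$ and $P_3=I$. The leading principal minors $\theta_k$ of $P$ satisfy $\theta_k=t\theta_{k-1}-\rho\theta_{k-2}$, so
\begin{gather*}
\theta_0=1,\qquad\theta_1=t,\qquad\theta_2=t^2-\rho,\qquad\theta_3=t^3-2t\rho,\qquad\theta_4=t^4-3t^2\rho+\rho^2,\\
\det P=\theta_5=t(t^2-\rho)(t^2-3\rho)=h.
\end{gather*}
In particular, the least eigenvalue of $P_1$ and of $P_2$ is $2-\sqrt3$. Thus $P_j\succ0$ for all $j$. On $\Omega$ we have
$$R:=P^{-1}\succ0,\qquad \tau:=\tr R=\frac{h'}{h}>0,\qquad h>0.$$
Let $\cU$ be the real vector space of functions $f/h$, where $f$ is a real quartic form.

\begin{lem}\label{l:span}
The complex span of the entries of $R$ is $\cU+i\,\cU$. Consequently every element of $\cU$ equals $\tr(HR)$ for some hermitian matrix $H$.
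\end{lem}

\begin{proof}
By Cramer's rule, $hR_{ab}=(-\zeta)^{b-a}\theta_{a-1}\theta_{5-b}$ for $a\le b$, and $R_{ba}=\overline{R_{ab}}$. Complex quartic forms are spanned by the products $\zeta^kt^\alpha\rho^\beta$ and $\bar\zeta^kt^\alpha\rho^\beta$ with $k+\alpha+2\beta=4$. So it suffices to check, for $r\le4$, that the products $\theta_a\theta_{r-a}$ span the same space as the monomials $t^\alpha\rho^\beta$ with $\alpha+2\beta=r$. This is clear for $r\le1$. For $r=2,3,4$ it follows from
$$\theta_1^2-\theta_2=\rho,\qquad\theta_1\theta_2-\theta_3=t\rho,\qquad\theta_2^2-\theta_1\theta_3=\rho^2,\qquad\theta_2^2-\theta_4=t^2\rho,$$
because $\theta_r$ is monic in $t$. Finally, if $\tr(GR)$ is real on $\Omega$, then it equals $\tr(HR)$ for $H=\frac12(G+G^*)$.
\end{proof}

For a hermitian matrix $H$ and $z,w\in\Omega$, let $k_j^H(z,w)$ be the real part of the number $\tr\big(HR(z)P_jR(w)\big)$. We abbreviate $k_j=k_j^I$.

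\begin{lem}\label{l:ker}
\mbox{}
\begin{enumerate}
\item The kernel $k_j^H$ is symmetric in $z,w$, and it is a sum of products $\phi(z)\psi(w)$ with $\phi,\psi\in\cU$.
\item If $b=\tr(HR)$, then $b(z)-b(w)=-\sum_j(z_j-w_j)k_j^H(z,w)$.
\item For each $j$ we have $k_j(z,w)=\sum_r\phi_{jr}(z)\phi_{jr}(w)$ for finitely many functions $\phi_{jr}$ that span $\cU$.
\end{enumerate}
\end{lem}

\begin{proof}
Interchanging $z$ and $w$ conjugates the trace in the definition of $k_j^H$. Together with Lemma \ref{l:span} this gives (1). For (2), multiply the identity
$$R(z)-R(w)=-\sum_j(z_j-w_j)R(z)P_jR(w)$$
by $H$ and take real parts of traces. For (3), let $\phi_{jr}$ be the real and imaginary parts of the entries of $P_j^{1/2}R$. They span $\cU$ by Lemma \ref{l:span}, since $P_j$ is invertible.
\end{proof}

\subsection{Local but not global monotonicity}

We can now prove the main result.

\begin{thm}\label{t:main}
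There exists $\ve_0>0$ with the following property. If $0<\ve<\ve_0$ and $\lambda$ is large enough, then the function $g$ in \eqref{e:g} is regular and positive on $\Omega=(0,\infty)^3$, and
\begin{enumerate}
\item $g$ has a L\"owner decomposition, so it is locally operator monotone on $\Omega$;
\item $g$ is not $m$-monotone on $\Omega$ for any $m\ge2662$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\sigma_1=\sigma_2=\sigma_3=1$ and $\sigma_4=-\ve$. For $i=1,\dots,4$ put
$$b_i=\frac{tm_i}{h},\qquad\beta_i=\frac{b_i}{1+\tau}=\frac{tm_i}{h+h'}.$$
By Lemma \ref{l:span} there are hermitian matrices $H_i$ with $b_i=\tr(H_iR)$. Let $p=h(h+h')$ and $q=\lambda h'(h+h')-t^2N_\ve$ be the numerator and the denominator in \eqref{e:g}. Then
\begin{equation}\label{e:Phi}
\Phi:=\frac qp=\lambda\tau-\frac{B}{1+\tau},\qquad\text{where}\quad B=\sum_{i=1}^4\sigma_ib_i^2=\frac{t^2N_\ve}{h^2}.
\end{equation}
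Since $R\succ0$ on $\Omega$, we have $|b_i|\le\|H_i\|\tau$ there. Hence $\Phi\ge\big(\lambda-\sum_{i\le3}\|H_i\|^2\big)\tau>0$ on $\Omega$ for large $\lambda$. As $p>0$ on $\Omega$, also $q>0$ on $\Omega$. Thus $g=1/\Phi$ is regular and positive.

(1) Expanding the right-hand side verifies that
$$\frac{b_i(z)^2}{1+\tau(z)}-\frac{b_i(w)^2}{1+\tau(w)}
=\big(\beta_i(z)+\beta_i(w)\big)\big(b_i(z)-b_i(w)\big)-\beta_i(z)\beta_i(w)\big(\tau(z)-\tau(w)\big).$$
Combining this with \eqref{e:Phi} and Lemma \ref{l:ker}(2), we get
\begin{equation}\label{e:diff}
\Phi(w)-\Phi(z)=\sum_j(z_j-w_j)K_j(z,w),
\end{equation}
where
\begin{equation}\label{e:K}
K_j(z,w)=\Big(\lambda+\sum_{i=1}^4\sigma_i\beta_i(z)\beta_i(w)\Big)k_j(z,w)-\sum_{i=1}^4\sigma_i\big(\beta_i(z)+\beta_i(w)\big)k_j^{H_i}(z,w).
\end{equation}

Let $\cV$ be the space of functions $tf/p$, where $f$ is a real form of degree $7$. By Lemma \ref{l:sextic}(2),
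\begin{equation}\label{e:key}
\beta_4\,\cU\subseteq\cV=\beta_1\,\cU+\beta_2\,\cU+\beta_3\,\cU.
\end{equation}
Let $u$ and $v$ be columns formed by bases of $\cU$ and $\cV$. For each $j$, the functions $\phi_{jr}$ from Lemma \ref{l:ker}(3) span $\cU$, so the functions $\beta_i\phi_{jr}$ with $i\le3$ span $\cV$. Therefore
\begin{align*}
k_j(z,w)&=u(z)\tp F_ju(w),\\
\sum_{i=1}^3\beta_i(z)\beta_i(w)k_j(z,w)&=v(z)\tp G_jv(w),\\
\beta_4(z)\beta_4(w)k_j(z,w)&=v(z)\tp G_j'v(w)
\end{align*}
for real symmetric matrices with $F_j\succ0$ and $G_j\succ0$. None of $F_j,G_j,G_j'$ depends on $\ve$ or $\lambda$. By Lemma \ref{l:ker}(1) and \eqref{e:key} there are real matrices $E_j$, independent of $\lambda$, such that
$$\sum_{i=1}^4\sigma_i\beta_i(z)k_j^{H_i}(z,w)=v(z)\tp E_ju(w).$$
Since the kernels $k_j^{H_i}$ are symmetric, \eqref{e:K} becomes
\begin{equation}\label{e:gram}
K_j(z,w)=\begin{pmatrix}u(z)\\v(z)\end{pmatrix}\tp
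\begin{pmatrix}\lambda F_j&-E_j\tp\\-E_j&G_j-\ve G_j'\end{pmatrix}
\begin{pmatrix}u(w)\\v(w)\end{pmatrix}.
\end{equation}

Choose $\ve_0>0$ so that $G_j-\ve G_j'\succ0$ for $j=1,2,3$ and $0<\ve<\ve_0$. Given such an $\ve$, the three block matrices in \eqref{e:gram} are positive definite for all large $\lambda$. Finally, \eqref{e:diff} gives
$$g(z)-g(w)=\sum_j(z_j-w_j)\,g(z)K_j(z,w)g(w),$$
and taking square roots of the block matrices turns this into a L\"owner decomposition. Lemma \ref{l:local} now applies.

(2) We compute the polynomial \eqref{e:W}. Let $\Theta=\sum_jz_j\partial_j$. The functions $\tau$ and $B$ are homogeneous of degrees $-1$ and $-2$, so $\Theta\tau=-\tau$ and $\Theta B=-2B$. By \eqref{e:Phi},
$$\Phi+\Theta\Phi=\frac{B}{1+\tau}-\frac{B\tau}{(1+\tau)^2}=\frac{B}{(1+\tau)^2}=\frac{t^2N_\ve}{(h+h')^2}.$$
Since $g-\Theta g=(\Phi+\Theta\Phi)/\Phi^2$ and $q/\Phi=p$, we obtain
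$$W=p^2(\Phi+\Theta\Phi)=(th)^2N_\ve.$$
By Lemma \ref{l:sextic}(1) this is not a sum of squares. The degrees of $p$ and $q$ are at most $10$, so Theorem \ref{t:cert} shows that $g$ is not $m$-monotone for $m=2\cdot11^3=2662$. The same then holds for all larger $m$.
\end{proof}

For $d>3$ we regard $g$ as a function that does not depend on $z_4,\dots,z_d$. Its L\"owner decomposition persists, and a pair of triples violating monotonicity can be completed by identity matrices. This proves Theorem \ref{t:a}.

\begin{rem}
The proof works because the two kinds of monotonicity see the indefinite kernel $\sum_i\sigma_i\beta_i(z)\beta_i(w)$ differently. Its diagonal equals $W/p^2$, whatever $\lambda$ is. In \eqref{e:K} it occurs only after multiplication by $k_j$, and by \eqref{e:key} this absorbs its negative part. That multiplication by a positive kernel can make an indefinite kernel positive is familiar from Quillen's theorem on hermitian forms \cite{Qui}.
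\end{rem}

\begin{rem}
We have not tried to minimize the matrix size in Theorem \ref{t:main}(2). The construction has no analog for $d=2$, since nonnegative binary forms are sums of squares. We make no claim about non-rational functions of two variables.
\end{rem}

\section{Applications}\label{sec4}

Throughout this section $g$ is a function from Theorem \ref{t:main}. First we transfer the example to bounded convex domains, and more generally to boxes.

\begin{cor}\label{c:box}
Let $d\ge3$ and $E=I_1\times\cdots\times I_d$, where each $I_j$ is a nonempty open interval other than $\R$. There is a rational function that is regular and locally operator monotone on $E$, but not $m$-monotone on $E$ for any $m\ge2662$.
\end{cor}

\begin{proof}
Let $\psi_j\colon I_j\to(0,\infty)$ be an increasing M\"obius bijection. Each of $\psi_j$ and $\psi_j^{-1}$ is either affine with a positive slope, or of the form $s\mapsto\alpha-\beta(s-\gamma)^{-1}$ with $\beta>0$ and $\gamma$ outside its domain. Such maps preserve the order of hermitian matrices, as well as positive semidefiniteness of derivatives of curves. Hence $g(\psi_1(z_1),\psi_2(z_2),\psi_3(z_3))$ inherits both properties from $g$.
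\end{proof}

A natural strategy for passing from local to global monotonicity is to join $S\preceq T$ by an increasing path of commuting tuples, enlarging the matrices if necessary. For triples this cannot succeed.

\begin{cor}\label{c:path}
There are commuting triples $S\preceq T$ of positive definite matrices with the following property. For every $k\in\N$ and all commuting triples $\hat S,\hat T$ of positive definite matrices of equal size, no piecewise $C^1$ path of commuting hermitian triples with positive semidefinite derivative leads from $(S\otimes I_k)\oplus\hat S$ to $(T\otimes I_k)\oplus\hat T$.
\end{cor}

\begin{proof}
Take $S\preceq T$ with $g(S)\not\preceq g(T)$. A path as above consists of positive definite triples, and $g$ increases along it by Lemma \ref{l:local}. Comparing the first diagonal blocks at the endpoints would give $g(S)\otimes I_k\preceq g(T)\otimes I_k$.
\end{proof}

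Finally we turn to realization theory. In one variable, a rational function $c^*L^{-1}c$ with a hermitian purely stable pencil $L$ can always be realized so that the pencil is singular only at the poles of the function. The following statement, which contains Theorem \ref{t:c}, shows that in three variables the extra singularities cannot even be moved out of the orthant.

\begin{thm}\label{t:hidden}
The function $g^{-1}$ is regular on $\Omega=(0,\infty)^3$ and equals $c^*L^{-1}c$ for some hermitian purely stable pencil $L$ and some vector $c$. In every such realization, $\det L$ has a zero in $\Omega$.
\end{thm}

\begin{proof}
Regularity is clear from \eqref{e:Phi}. Take a L\"owner decomposition \eqref{e:dec} of $g$, and let $v$ be a column formed by a basis of the span of $1$ and the $u_{jk}$. There are a real vector $c$ and real matrices $A_1,A_2,A_3\succeq0$ such that
$$c\tp v=1,\qquad g(z)-g(w)=\sum_{j>0}(z_j-w_j)\,v(z)\tp A_jv(w).$$
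Put $r=gc-\sum_{j>0}z_jA_jv$. The last identity says that $r(z)\tp v(w)=v(z)\tp r(w)$. The entries of $v$ are linearly independent, so the vectors $v(w)$, $w\in\Omega$, span the whole space. It follows that $r=A_0v$ for a constant real matrix $A_0$, and that $A_0$ is symmetric. Thus $(A_0+\sum_{j>0}A_jz_j)v=gc$, and Lemma \ref{l:real} provides the realization.

If the pencil in some such realization were invertible throughout $\Omega$, then $g$ would be operator monotone by Proposition \ref{p:good}. This contradicts Theorem \ref{t:main}(2).
\end{proof}

\end{document}
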